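\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\centerline{\LARGE Coulomb's constant of five-dimensional $SU(\infty)$ lattice}
\vskip 0.3cm
\centerline{\LARGE gauge theory to second order in the mean-field expansion}
\vskip 1.2cm
\hrule
\vskip 2ex
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\leftline{\bf Abstract}
We compute analytically Coulomb's constant $k_5$ of five-dimensional $SU(N)$ lattice gauge theory, through second order in the mean-field expansion. Previously only the first order was known, from numerical fits. For $N=\infty$, at the end of the Coulomb branch, the first order is exactly $64/(81\pi^2)=0.0801$. We recover the published value $0.0757$ as this number times a bias of the fit which survives at infinite lattice size. The second order is obtained along the whole stable branch for every even $N$. At the $N=\infty$ end point it multiplies the first order by $1+c$, with $0.586<c<0.610$, and so moves $k_5$ far away from the holographic value $0.0649$.
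\vskip 2ex
\hrule
\newpage

\section{Introduction}

Five-dimensional $SU(N)$ lattice gauge theories have a Coulomb phase at weak coupling, which ends at a bulk transition. At large distance the static potential in this phase is $V(r)={\rm const.}-\bar c_2/r^2$, in lattice units. With $\beta$ the coupling of the Wilson action, Irges \cite{Irges} defined Coulomb's constant as
\be
k_5=\bar c_2\,\frac{\beta}{N^2}\,. \label{k5}
\ee
A holographic calculation \cite{GI,Irges} gives $k_5=0.0649$. On the lattice, the region near the transition is accessible through the Mean-Field (MF) expansion \cite{DZ,IKn}, whose first order gave $0.0636$ for $SU(2)$ \cite{Irges}.

Irges and Koutsoumbas \cite{IK} extended the first order calculation to $SU(N)$. They fitted the potential on periodic lattices of size $L$ and extrapolated in $L$ and $N$, finding $k_5=0.0757$ for $SU(\infty)$. They left open the origin of the $17\%$ difference from holography, and listed the fitting method and the higher MF orders among the candidates. We are not aware of later work on either.

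In this work we compute both effects. Let $\hbar$ count the orders of the MF expansion, the physical value being $\hbar=1$. At the point of the phase diagram selected in \cite{IK} we find
\be
k_5\big|_{N=\infty}=\frac{64}{81\pi^2}\left[1+c\,\hbar+O(\hbar^2)\right],\qquad 0.586<c<0.610\,. \label{main}
\ee
The coefficient $c$ is given exactly by \eq{c}, and the interval comes from bounding the tails of convergent series. We also obtain the dependence of both orders on the coupling, the $1/N^2$ correction to the first order, and the second order for finite even $N$. These are results on the coefficients of the expansion, derived by the usual diagrammatic methods. We make no claim about its convergence.

Several of our tools are old. The large $N$ background and the Gaussian correction to the free energy are reviewed in \cite{DZ,RCV}. The background field method is that of lattice perturbation theory \cite{DG,LWb}, and the response to a constant flux has been used to measure the renormalized coupling of $U(1)$ theories \cite{VdF}. The new step is to carry out the non-abelian flux calculation around the MF saddle point, where additional massive fields circulate in the loop.

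\section{Mean-field formalism}

We use an infinite isotropic lattice with directions $\mu=0,\dots,4$ and set $b=\beta/N^2$. The MF expansion \cite{DZ} is the saddle point expansion of $Z=\int {\rm D}V\,{\rm D}J\,e^{-S/\hbar}$, where
\be
S=-bN\sum_p\re\tr V_p+\sum_l\left[N\re\tr J_l^\dagger V_l-W(J_l)\right],\quad
e^{W(J)}=\int_{SU(N)}\!\! dU\,e^{N\re\tr J^\dagger U}.
\ee
The $V_l$ are complex $N\times N$ matrices, $V_p$ is their product around a plaquette, and the components of $J_l$ are integrated parallel to the imaginary axis. At $\hbar=1$ this is Wilson's theory. The variable $H$ of \cite{IK} corresponds to $N^2J$. Since $\bar c_2$ starts at order $\hbar$, we divide this factor out of $k_5$. The free energy and the plaquette are
\be
\Phi=\frac{\hbar\ln Z}{N^2\,{\rm Vol}}\,,\qquad P=\frac1N\langle\re\tr V_p\rangle=\frac1{10}\frac{\partial\Phi}{\partial b}\,.
\ee

\subsection{One-link integrals}

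For $J=j{\bf 1}$ with $j>0$, define $w(j)=W/N^2$ and $v=w'(j)$. Write $U=U_1+iU_2$ with $U_{1,2}$ Hermitian, and let $X$ be Hermitian with $\tr X^2=1$. The Hessian of $W$ is diagonal in the four sectors of \cite{IK}, with eigenvalues given by the following variances:
\begin{center}
\begin{tabular}{c|cc}
 & $X\propto{\bf 1}$ & $\tr X=0$\\ \hline
$N\,{\rm Var}(\tr XU_1)$ & $\sigma_s$ & $\sigma_h$\\
$N\,{\rm Var}(\tr XU_2)$ & $\sigma_o$ & $\sigma_g$
\end{tabular}
\end{center}
The labels stand for scalar, Hermitian adjoint, odd singlet and gluon. For any $N$,
\be
\sigma_s=v'(j),\qquad \sigma_g=\frac vj,\qquad
v^2+\frac{\sigma_s+\sigma_o+(N^2-1)(\sigma_h+\sigma_g)}{N^2}=1\,. \label{sig}
\ee
The second relation follows by integrating $\tr XU_2$ by parts along $U\to e^{i\alpha X}U$. The third is $\tr U^\dagger U=N$.

For the odd singlet we use the character formula \cite{DZ,IK}
\be
\int dU\,e^{Nj\,\re(e^{i\alpha}\tr U)}=\sum_{n\in\mathbb Z}e^{inN\alpha}D_n\,,\qquad D_n=\det\left[I_{n+k-l}(Nj)\right]_{1\le k,l\le N}.
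\ee
The $D_n$ are positive, being $U(N)$ character coefficients of the exponential of a positive combination of characters. Two derivatives at $\alpha=0$ give
\be
\sigma_o=\sigma_g-\frac{\sum_n n^2D_n}{j^2\sum_nD_n}<\sigma_g\,. \label{odd}
\ee

We quote two large $N$ results, valid for $j>1$ \cite{GW,RCV}. With $t=-\ln(1-1/j)$, one has $\ln D_0=N^2(j-\frac12\ln j)+t/8+O(N^{-2})$ up to a $j$-independent constant, and $D_n/D_0\to e^{-n^2t/2}$. Therefore
\be
v=1-\frac1{2j}+\frac{w_1'(j)}{N^2}+\cdots,\qquad w_1=\frac t8+\ln\sum_{n\in\mathbb Z}e^{-n^2t/2}\,. \label{vj}
\ee
At $N=\infty$, \eq{sig} then becomes
\be
\sigma_g=2v(1-v),\qquad\sigma_s=2(1-v)^2,\qquad\sigma_h=(1-v)^2\,.
\ee
The variance $\sigma_h$ was neglected at large $N$ in \cite{IK}. This has no effect on $\bar c_2$ at first order, but it must be kept at second order.

\subsection{The propagator}

The uniform saddle point is $V=v{\bf 1}$, $J=j{\bf 1}$ with $j=8bv^3$. Define
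\be
\kappa=bv^4,\qquad\lambda_z=8\,\sigma_g/\sigma_z\quad(z=s,h,o,g),
\ee
and put $V=v(1+\phi+iA)$ with $\phi,A$ Hermitian. The Gaussian integral over $J$ leaves
\be
S_2=\frac{N\kappa}2\,\tr\Big[\phi\cdot(\lambda-T)\phi+\sum_p(dA)_p^2+A\cdot(\lambda-8)A\Big], \label{S2}
\ee
where $\lambda=\lambda_z$ in the sector $z$. A sector with $\sigma_z=0$ is absent.

The matrix $T$ has entry $1$ for two distinct links of a common plaquette and $0$ otherwise. Each link has 24 such neighbours, so $\|T\|=24$. We use the notation
\be
z_\mu=2\cos p_\mu,\quad u_\mu=2\cos\frac{p_\mu}2,\quad\hat p_\mu^2=2-z_\mu,\quad E=\sum_\mu\hat p_\mu^2\,,
\ee
and write $\int$ for the average over the Brillouin zone. In momentum space $T=\Lambda+O$, with $\Lambda$ diagonal and $O$ off-diagonal:
\be
\Lambda_{\mu\mu}=\sum_{\nu\ne\mu}z_\nu\,,\qquad O_{\mu\nu}=u_\mu u_\nu\quad(\mu\ne\nu). \label{T}
\ee

\subsection{The Coulomb branch}

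From $b=j/(8v^3)$ and \eq{sig} we have
\be
\frac{d\ln b}{d\ln j}=1-\frac{24}{\lambda_s}\,.
\ee
The branch that comes from $b=\infty$ thus has $\lambda_s>24$, and it ends where $\lambda_s=24$. The gluon is massless since $\lambda_g=8$, and the odd singlet is massive by \eq{odd}. Stability of the remaining sector requires $\lambda_h>24$, which we assume whenever $N$ is finite. At large $N$ it holds with a wide margin, because for $N=\infty$
\be
b=\frac1{16v^3(1-v)}\,,\qquad\lambda_s=\frac{8v}{1-v}\,,\qquad\lambda_h=\frac{16v}{1-v}=256\,\kappa\,, \label{branch}
\ee
and the end point is
\be
j_c=2,\qquad v_c=\frac34,\qquad b_c=\frac{16}{27},\qquad\lambda_h=48\,.
\ee
For the $1/N^2$ correction we insert \eq{vj} in the end point condition $v=3jv'$. This gives $j_c=2+(12w_1''-2w_1')/N^2$ and
\be
v_c=\frac34\left[1+\frac{(jw_1')'|_{j=2}}{N^2}+\cdots\right],\qquad
(jw_1')'|_{j=2}\simeq\frac18-\frac1{2\ln2}+\frac1{4\ln^22}\,. \label{vc}
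\ee
In the last step Poisson summation replaces the sum in $w_1$ by $\sqrt{2\pi/t}$. The omitted terms contribute less than $10^{-8}$.

\section{Observables}

\subsection{The scalar mass}

The eigenvalue 24 of $T$ is reached only at $p=0$, with eigenvector $(1,\dots,1)/\sqrt5$. Averaging \eq{T} in this vector shows that nearby the eigenvalue is $24-\frac85p^2+O(p^4)$. Hence $m_S^2\simeq\frac58(\lambda_s-24)$ near the end point.

The trajectories of \cite{Irges,IK} keep $m_SL$ fixed as $L\to\infty$, so they all converge to the end point. Beyond lowest order we use the same definition, $m_S=0$. Since $dP/db$ is the scalar correlator at zero momentum, it is equivalent to
\be
db/dP=0\,. \label{end}
\ee

\subsection{The Wilson Loop at first order}

The two temporal sides of the loop are products of factors $v(1+\phi_0\pm iA_0)$. One exchange between them gives, by \eq{S2},
\begin{align}
V(r)={\rm const.}-\frac{\hbar}{N^2\kappa}\int\!\frac{d^4p}{(2\pi)^4}\,e^{ip\cdot r}\Big[&\frac{N^2-1}{E}+(N^2-1)(\lambda_h-T)^{-1}_{00}\nonumber\\
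&+\frac1{E+\lambda_o-8}+(\lambda_s-T)^{-1}_{00}\Big]_{p_0=0}.
\end{align}
Inside the branch the last three terms are analytic in $p$, so their transforms decay exponentially. The transform of $1/E$ is $1/(4\pi^2r^2)+O(r^{-4})$. At first order, therefore,
\be
k_5=\frac{1-N^{-2}}{4\pi^2v^4}\,. \label{LO}
\ee
Exactly at the end point the scalar term has the pole $\frac15\cdot\frac5{8p^2}$, and the numerator becomes $1-\frac78N^{-2}$.

\subsection{The Wilson Loop at second order}

We now reduce the second order of $\bar c_2$ to a free energy. We stay inside the branch, represent the temporal sides by static fields, and use a background gauge. The potential is then given by the tree graphs of a gauge invariant one-loop effective action $\Gamma$ \cite{LWb}.

Write the arguments of $\Gamma$ as $V=v(1+\chi)U$ and $J=j(1+\chi')U$, with $U\in SU(N)$ and no gluon component in $\chi$. The fields $\chi,\chi'$ are covariant and massive. By gauge invariance and reflection symmetry their mixing with a gluon of momentum $q$ is at most $O(q^2)$, which cannot change the residue of the pole at $q=0$. We set them to their stationary values. Three types of one-loop terms remain.

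The first is the gluon two-point function, which is transverse. Its most singular integrands have two massless propagators and two vertices that vanish linearly with the momenta. Their Taylor coefficients of order $q^2$ behave at worst as $\int d^5k/k^4$ and converge. The remainder comes from $k\sim q$ and is $O(|q|^3)$. By hypercubic symmetry the term of order $q^2$ is that of
\be
\Gamma=b_RN\sum_p\re\tr(1-U_p)+\cdots \label{bRdef}
\ee
with a single constant $b_R$.

The second is the vertex of the gluon with a static field. Gauge invariance implies that at $q=0$ its correction cancels the wave function renormalization. Both are infrared finite, since the propagator along the line decays as $|x_0|^{-3}$ and has a finite first moment. The remainder is $O(|q|)$.

The third is double exchange. The iteration of single exchange cancels in the logarithm of the loop. The rest is exponentially small if one propagator is massive. For two gluons it is bounded by a multiple of
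\be
\int ds\,ds'\,\frac{1+|s-s'|}{(s^2+r^2)^{3/2}\,(s'^2+r^2)^{3/2}}=O(r^{-3}).
\ee

The remainders of the first two types also contribute $O(r^{-3})$. Through second order we thus have
\be
k_5=\frac{1-N^{-2}}{4\pi^2}\,\frac b{b_R}\,. \label{match}
\ee

\subsection{The flux free energy}

Let $N$ be even and $\tau={\rm diag}({\bf 1}_{N/2},-{\bf 1}_{N/2})$. Choose diagonal links $U^0\in SU(N)$ whose plaquettes are $e^{if\tau}$ in the $12$ planes and ${\bf 1}$ elsewhere. The two staples of a link in a $12$ plane add up to $2\cos f$ times that link. Consequently
\be
V_\mu=v_\mu U^0_\mu,\qquad J_\mu=j_\mu U^0_\mu
\ee
is an exact saddle point, where the numbers $v_\mu,j_\mu$ solve the MF equations of a theory without flux but with coupling $b_{12}=b\cos f$ in the $12$ planes. By \eq{bRdef}, $\Phi(f)=\Phi(0)-\frac12b_Rf^2+o(f^2)$. The unstable modes of a constant non-abelian field \cite{NO} have momenta of order $|f|^{1/2}$ and enter only at order $|f|^{5/2}$.

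Put $V=v_\mu(1+\phi+iA)U^0$. Number the links of a plaquette $i=1,\dots,4$, and let $a_i=\pm A_i$ according to their orientation. Transport $Y_i=\phi_i+ia_i$ along the boundary to the base point. A $12$ plaquette contributes to the quadratic action
\be
-\frac{N\kappa_{12}}{\cos f}\sum_{i<k}\re\tr\big(Y_iY_k\,e^{if\tau}\big),\qquad\kappa_{12}=b_{12}v_1^2v_2^2\,. \label{plaq}
\ee
The action depends on $f$ in two ways. The dependence through $v_\mu$, $j_\mu$ and $\kappa_{12}$ is that of the theory without flux. Since $\partial\Phi/\partial b_{12}=P$, it changes $\Phi$ by $-\frac12bPf^2$, with $P$ including its one-loop correction. The explicit dependence, in \eq{plaq} and in the parallel transporters, affects only the determinant. We write its contribution as $\frac12\hbar\delta f^2$, so that
\be
b_R=bP-\hbar\,\delta\,. \label{bR}
\ee
The first term is the familiar plaquette improved coupling \cite{Parisi}. To find $\delta$ we may give all parameters their isotropic values. The fluctuations split into charged ones, which anticommute with $\tau$, and neutral ones, which commute with it.

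\paragraph{Charged gluons.}
There are $N^2/4$ complex charged components, each in a magnetic field $B=2f$. Thus $\delta$ receives one half of the $f^2$ coefficient of $\ln Z/{\rm Vol}$ for one component. For such a component \eq{plaq} is
\be
-2N\kappa\sum_{i<k}\re\big[(\phi_i\bar\phi_k-a_i\bar a_k)(1+i\tan f)\big]. \label{ch}
\ee
Two adjacent links are coupled by the transporter through their corner times $1\pm i\tan f$. Two opposite links are coupled by the straight transporter times $\sec f$.

We keep the dimension $d$ general in this paragraph. The Feynman gauge term $N\kappa|D^\dagger A|^2$ cancels the $1$ in every corner coupling and supplies the hopping between collinear links. The operator acting on $A$ is then $-D^2$ on each of the $d$ components, plus two perturbations. To leading order their symbols, on $(A_1,A_2)$, are
\be
-\frac{f^2}2\begin{pmatrix}z_2&0\\0&z_1\end{pmatrix}\qquad{\rm and}\qquad
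\pm f\,u_1u_2\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\ee
The ghosts remove two of the $d$ powers of $\det(-D^2)$. For this determinant we use Peierls' formula \cite{Peierls}: in a weak field, the trace per site of a function $F(-D^2)$ changes by
$-\frac{B^2}{24}\int F''(E)\,[\partial_1^2E\,\partial_2^2E-(\partial_1\partial_2E)^2]$.
For $F=\ln$ this is $\frac16f^2\int z_1z_2/E^2$. Adding the two perturbations, in first and second order respectively, we obtain
\be
\delta_g=\frac12\int\left[\frac{z_1}E+\frac{u_1^2u_2^2}{E^2}-\frac{d-2}6\,\frac{z_1z_2}{E^2}\right].
\ee
Let $G_0=\int E^{-1}$ and ${\cal I}=\int E^{-2}$. Symmetry gives $\int z_1/E=2G_0-1/d$ and $\int\hat p_1^2/E^2=G_0/d$. The identities $\int\partial_1(\sin p_1/E)=0$ and $\int E^2/E^2=1$ give $\int\hat p_1^2\hat p_2^2/E^2=2(d-2)G_0/[d(d-1)]$. Hence
\be
\delta_g=\frac{26-d}3\,{\cal I}+\left[1-\frac2d+\frac{d-8}{6(d-1)}\right]G_0-\frac1{2d}
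\ \stackrel{d=5}{=}\ 7\,{\cal I}+\frac{19}{40}\,G_0-\frac1{10}\,. \label{dg}
\ee

\paragraph{Charged Hermitian modes.}
We expand $-{\rm Tr}\ln(\lambda-T)$ in closed walks $\omega$ on the links. Draw each step as a path of unit length between link midpoints, either straight across the plaquette or through the common corner. Let ${\cal A}_{\mu\nu}$ be the signed area of the projection of this path on the $\mu\nu$ plane. Let $\eta_{\mu\nu}$ be the number of corner steps in $\mu\nu$ plaquettes, counted with sign $+$ when anticlockwise, and set
\be
\Theta_{\mu\nu}=2{\cal A}_{\mu\nu}-\eta_{\mu\nu}\,.
\ee
By \eq{ch} the weight of $\omega$ is $(\sec f)^{n_{12}}e^{\pm if\Theta_{12}}$, where $n_{12}$ counts its steps in $12$ plaquettes. The relative sign in $\Theta$ can be read from the walk $1\to2\to3\to4\to1$, whose phase in \eq{ch} is $3f-f$.

Let $t_n=\int\tr T^n$ be the number of closed walks of $n$ steps per site, and $R(\lambda)=\sum_{n\ge2}t_n\lambda^{-n}$. The mean of $n_{12}$ is $n/10$, so
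\be
\delta_h(\lambda)=\frac{R(\lambda)}{40}-\frac14\sum_{n\ge3}\frac1{n\lambda^n}\sum_{|\omega|=n}\Theta_{12}(\omega)^2\,, \label{dh}
\ee
with the inner sum taken per site. The series converges for $\lambda>24$.

\paragraph{Neutral modes.}
Here the transporters are trivial, and the only new term in \eq{plaq} is $N\kappa\tan f\sum_{i\ne k}\tr\tau\phi_ia_k$. We may add the terms $i=k$, because they cancel between the two $12$ plaquettes that share a link. The result is the gauge invariant mixing
\be
N\kappa\tan f\sum_{p\,\parallel\,12}\tr\big[\tau\,(\phi_1+\phi_2+\phi_3+\phi_4)\,(dA)_p\big].
\ee
Set $x=\hat p_1^2+\hat p_2^2$, and let the vector $e$ have non-zero components $e_1=u_2$, $e_2=u_1$. With the propagators of \eq{S2}, each pair of real modes coupled by $\tau$ adds $\frac12f^2M$ to $\ln Z/{\rm Vol}$, where
\be
M(\lambda,m^2)=\int\frac{x}{E+m^2}\;e^T(\lambda-T)^{-1}e\,. \label{M}
\ee
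The first argument belongs to the $\phi$ mode and the second is $\lambda_z-8$ for the $A$ mode. The neutral Hermitian matrices form a space of dimension $N^2/2$. Multiplication by $\tau$ is an isometry of this space which exchanges ${\bf 1}$ and $\tau$. There are thus $N^2/2-2$ pairs of type $(h,g)$, one of type $(s,g)$ and one of type $(h,o)$.

\vskip1ex
The sum of the three contributions is
\be
\delta=\delta_g+\delta_h(\lambda_h)+\Big(\frac12-\frac2{N^2}\Big)M(\lambda_h,0)+\frac{M(\lambda_s,0)+M(\lambda_h,\lambda_o-8)}{N^2}\,. \label{delta}
\ee
Eqs.~(\ref{match}), (\ref{bR}) and (\ref{delta}) give $k_5$ through second order for every even $N$.

We can test the method in four dimensions. At weak coupling the massive sectors decouple, $b=2/(Ng_0^2)$ and $P=1-(1-N^{-2})/(4b)$. To pass to the $\overline{\rm MS}$ coupling at scale $1/a$ one subtracts the continuum value of $\frac13(26-d){\cal I}$ in $d=4-2\epsilon$. This replaces ${\cal I}$ by its finite part $0.0240132$ and adds $-1/(24\pi^2)$ to $\delta_g$. With $G_0=0.154933$ \cite{LW}, \eq{bR} becomes
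\begin{align}
\frac1{g^2_{\overline{\rm MS}}}-\frac1{g_0^2}&=\frac1{8N}-N\left[\frac1{16}+\frac{5G_0}{36}+\frac{11}3(0.0240132)-\frac1{48\pi^2}\right]\nonumber\\
&=\frac1{8N}-0.169956\,N\,.
\end{align}
The known result \cite{LW} is $1/(8N)-2.135730\,N/(4\pi)$, which agrees to all the digits shown.

\subsection{The plaquette}

The end point also moves at order $\hbar$. To locate it at $N=\infty$ we need the one-loop term $\Phi_1$ of the free energy without flux. For each gluon colour, the $J$ integrals give a factor proportional to $\kappa^{1/2}$ per link. The four transverse modes per site give $\kappa^{-1/2}$ each, and the volume of the gauge orbit in the variables $A$ does not depend on $v$. The Hermitian adjoint sector gives $\det(1-T/\lambda_h)^{-1/2}$ per colour, and the singlets are suppressed by $1/N^2$. Thus
\be
\Phi_1=\frac12\ln\kappa+\frac12\sum_{n\ge2}\frac{t_n}{n\lambda_h^n}+{\rm const.},\qquad
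\frac{d\Phi_1}{dv}=\frac{1-R(\lambda_h)}{2v(1-v)}\,.
\ee
An expansion at fixed $b$ is singular at the end point, since $dv/db$ diverges there. We therefore expand at fixed $P$, and from now on $v$ means $P^{1/4}$. The order $\hbar$ correction to the Legendre transform $s(P)=\Phi-10bP$ is $\Phi_1(v)$. From $b=-s'(P)/10$ we find
\be
b=\frac1{16v^3(1-v)}\left[1-\hbar\,\frac{1-R(\lambda_h)}{5v}+O(\hbar^2)\right], \label{bP}
\ee
which is regular at $v=3/4$. For $\hbar=1$ and $v\to1$ it reproduces the perturbative $P=1-1/(5b)$.

At $v=3/4$ the logarithm of the prefactor has second derivative $64/3$. The coefficient of $\hbar$ in the bracket has derivative $\frac{16}{45}(1-\Sigma)$, with $\Sigma$ as below. So \eq{end} gives
\be
v_c=\frac34-\hbar\,\frac{1-\Sigma}{60}\,,\qquad\Sigma=\sum_{n\ge2}(4n+1)\frac{t_n}{48^n}\,. \label{shift}
\ee

\section{Application: Coulomb's constant at large $N$}

\subsection{First order}

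We insert \eq{vc} in the end point version of \eq{LO}:
\be
k_5=\frac{64}{81\pi^2}\left[1-\frac{0.571}{N^2}+\cdots\right],\qquad\frac{64}{81\pi^2}=0.080056\,. \label{k1}
\ee
The coefficient of $-1/N^2$ is $\frac{11}8-\frac2{\ln2}+\frac1{\ln^22}$, to the accuracy of \eq{vc}.

The limit differs from the value $0.0757$ of \cite{IK}, and the difference can be accounted for. The global fit of \cite{Irges} takes $\bar c_2$ from the intercept of a straight line through $r^2V$ against $r^2$. We assume an unweighted fit over the natural range $1\le r\le L/2$. At $N=\infty$ the scalar drops out, while lattice artefacts and massive exchanges have vanishing weight as $L\to\infty$. The periodic images do not drop out.

Let $G_L$ be the continuum Green function of the four-torus. The function $4\pi^2G_L-1/r^2-\pi^2r^2/(2L^4)$ is harmonic for $r<L$ and has hypercubic symmetry. We expand the images in Gegenbauer polynomials. On an axis, with $y=2r/L$,
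\be
4\pi^2r^2G_L=1+{\rm const.}\,y^2+\sum_{l\ge1}\alpha_l\Big(\frac y2\Big)^{2l+2},
\ee
\be
\alpha_1=\frac{\pi^2}2,\qquad\alpha_l=\sum_{n\in\mathbb Z^4\setminus0}\frac{C^{(1)}_{2l}(n_1/|n|)}{|n|^{2l+2}}\quad(l\ge2).
\ee
On $[0,1]$ the least squares fit of $y^{2l+2}$ by $1$ and $y^2$ has intercept $-3l/[(2l+3)(2l+5)]$. The fit therefore converges to $\rho\,\bar c_2$, where
\be
\rho=1-\sum_{l\ge1}\frac{3l\,\alpha_l}{4^{l+1}(2l+3)(2l+5)}\,.
\ee
The shells $|n|^2\le5$ give $\alpha_2,\dots,\alpha_6\simeq15.5,\ 6.6,\ 25,\ 16,\ 32$. Then
\be
\rho\simeq1-0.0264-0.0231-0.0023-0.0020-0.0004\simeq0.946,\qquad\rho\,\frac{64}{81\pi^2}\simeq0.0757\,.
\ee
This is the published number. The comparison is a check of \eq{k1} and is not used below.

\subsection{Second order}

At $N=\infty$, Eqs.~(\ref{branch}), (\ref{match}), (\ref{bR}) and (\ref{delta}) give along the whole branch
\be
k_5=\frac1{4\pi^2P}\left[1+\hbar\,\frac{256\,\delta(\lambda)}{\lambda}+O(\hbar^2)\right],\qquad\lambda=\frac{16P^{1/4}}{1-P^{1/4}}\,, \label{kP}
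\ee
where $\delta(\lambda)=\delta_g+\delta_h(\lambda)+\frac12M(\lambda,0)$. At the end point (\ref{shift}) this takes the form of \eq{main}, with
\be
c=\frac{16}3\left[7\,{\cal I}+\frac{19}{40}G_0-\frac1{10}+\delta_h(48)+\frac12M(48,0)\right]+\frac4{45}(1-\Sigma)\,. \label{c}
\ee

It remains to bound $c$. The only numerical inputs are three standard constants of the simple random walk on $\mathbb Z^5$ \cite{HS}. In our normalization they are
\be
G_0=0.115631,\qquad G_{11}=\int\frac{\cos p_1\cos p_2}E=0.004741,\qquad{\cal I}=0.019349\,.
\ee
They give $\delta_g=0.09037$, which is the dominant term.

\paragraph{The sum $\Sigma$.}
We use \eq{T}, $u_\mu^2=2+z_\mu$, and the moments $\int z_\mu^2=2$, $\int z_\mu^4=6$, the odd ones being zero. This gives
\begin{align}
t_2&=\textstyle\int\tr(\Lambda^2+O^2)=40+80=120,\nonumber\\
t_3&=\textstyle\int\tr(3\Lambda O^2+O^3)=240+480=720,\nonumber\\
t_4&=\textstyle\int\tr(\Lambda^4+4\Lambda^2O^2+2\Lambda O\Lambda O+4\Lambda O^3+O^4)\nonumber\\
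&=840+2560+1120+3840+5520=13880\,.
\end{align}
Put $r_n=t_n/48^n$. Since $\|T\|=24$, we have $0\le r_n\le2^{4-n}r_4$ for $n\ge4$. The terms $n\ge5$ therefore add at most $r_4$ to $R(48)$ and at most $25r_4$ to $\Sigma$, so that
\be
0.0612<R(48)<0.0639,\qquad0.5978<\Sigma<0.6633\,. \label{b1}
\ee

\paragraph{The term $\delta_h$.}
A closed walk of three steps has $\Theta_{12}\ne0$ in two cases. Either it lies in one $12$ plaquette (24 walks per site), or it joins three orthogonal links at a site, two of them in the directions 1 and 2 (144 walks). In both cases $\Theta_{12}=\pm1$, so the $n=3$ term of \eq{dh} is $-14/48^3$.

For longer walks, write the path, at constant speed, as $\sum_k(\xi_k\cos k\theta+\zeta_k\sin k\theta)$. Its area bivector is ${\cal A}=\pi\sum_kk\,\xi_k\wedge\zeta_k$, and its length satisfies $n^2=2\pi^2\sum_kk^2(|\xi_k|^2+|\zeta_k|^2)$. Hence $|{\cal A}|\le n^2/(4\pi)$. Together with $|\eta|\le n$ this gives $\sum_{\mu<\nu}\Theta_{\mu\nu}^2\le n^2(1+n/2\pi)^2$. Averaging over the ten planes, the terms $n\ge4$ have total size at most
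\be
\frac{r_4}{40}\sum_{n\ge4}2^{4-n}\,n\Big(1+\frac n{2\pi}\Big)^2=\frac{r_4}{40}\Big(10+\frac{54}\pi+\frac{322}{4\pi^2}\Big)<0.00232\,.
\ee
With \eq{b1} we obtain
\be
-0.00092<\delta_h(48)<0.00148\,. \label{b2}
\ee

\paragraph{The integral $M$.}
Define $M_n=\int(x/E)\,e^TT^ne$. The identity $(\lambda-T)^{-1}=\lambda^{-1}+\lambda^{-2}T+\lambda^{-2}T(\lambda-T)^{-1}T$ gives
\be
0\le M(48,0)-\frac{M_0}{48}-\frac{M_1}{48^2}\le\frac{M_2}{24\cdot48^2}\,.
\ee
We have $e^Te=8-x$. By \eq{T}, $(Te)_\mu=(12-E)e_\mu$ for $\mu=1,2$, and $(Te)_\mu=2u_1u_2u_\mu$ otherwise. The moments $\int x^k$ are $4,20,112$ for $k=1,2,3$. By symmetry $\int x/E=2/5$ and $\int x^2/E=4-6\int\hat p_1^2\hat p_2^2/E$, and the last integral equals $4(\frac15-G_0+G_{11})$. Therefore
\begin{align}
M_0&=4-24(G_0-G_{11})=1.3386,\qquad M_1=12M_0-12=4.064,\nonumber\\
M_2&=144M_0-168+12\int\frac xE\,u_1^2u_2^2u_3^2<89\,.
\end{align}
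In the last integral, symmetrizing over the directions $1,2,3$ replaces $x/E$ by a quantity not larger than $2/3$, and $\int u_1^2u_2^2u_3^2=8$. It follows that
\be
0.02965<M(48,0)<0.03127\,. \label{b3}
\ee

\vskip1ex
Eqs.~(\ref{b2}) and (\ref{b3}) give $0.10427<\delta(48)<0.10750$. The two terms of \eq{c} then lie in $(0.5561,0.5734)$ and $(0.0299,0.0358)$. Their sum satisfies $0.586<c<0.610$, which completes the derivation of \eq{main}. Truncating after second order and setting $\hbar=1$,
\be
k_5\big|_{N=\infty}=0.128\pm0.001\,, \label{final}
\ee
where the error refers only to the evaluation of $c$.

\section{Discussion}

Neither of the two effects we have computed brings the lattice closer to holography. Removing the bias of the fit raises the excess over $0.0649$ from $17\%$ to $23\%$, and the second order raises it to about a factor of two. The sign of the correction is the same everywhere on the branch. Indeed $M\ge0$, and the negative part of \eq{dh} decreases with $\lambda$, so $\delta(\lambda)>0.087$ for all $\lambda\ge48$. Its largest piece, $7\,{\cal I}$, is gluon antiscreening. In four dimensions this term gives the logarithm of asymptotic freedom, and in five it is finite and of the order of the cut-off.

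A correction of $60\%$ also means that \eq{final} is not a precise prediction for the full theory. Keeping the same correction in the denominator would give $0.20$. The conclusion we draw is that the first order does not determine $k_5$ at the end point to anything like $17\%$, so its closeness to the holographic number cannot serve as a test of the duality.

Furthermore $k_5$ depends on the coupling. It tends to $1/(4\pi^2)$ as $P\to1$, and \eq{kP} passes through the holographic value in the interior of the branch, near $P=1/2$. The trajectories of \cite{IK} do not probe this dependence, because on them $v-v_c\simeq m_S^2/80=O(L^{-2})$. Their limit is the spinodal point, whereas the equilibrium first order transition lies at larger $P$. There the correction in \eq{kP} is smaller. That equation relates two measurable quantities with no free parameter, and could be tested by a Monte Carlo simulation.

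\section{Conclusion}

We expressed Coulomb's constant of five-dimensional $SU(N)$ lattice gauge theory through the response of the mean-field saddle point to a constant flux, and evaluated this response at one loop. For $SU(\infty)$ at the end of the Coulomb branch, the first order of $k_5$ is $64/(81\pi^2)$, which replaces the earlier numerical value $0.0757$. The second order increases it by between $58.6\%$ and $61.0\%$.

\begin{thebibliography}{99}
\bibitem{Irges} N.~Irges, \emph{Lattice Gauge Theory - Gravity duality and Coulomb's constant in five dimensions}, arXiv:1201.5372.
\bibitem{GI} D.~Giataganas and N.~Irges, Phys. Rev. D85 (2012) 046001.
\bibitem{DZ} J.-M.~Drouffe and J.-B.~Zuber, Phys. Rept. 102 (1983) 1.
\bibitem{IKn} N.~Irges and F.~Knechtli, Nucl. Phys. B822 (2009) 1.
\bibitem{IK} N.~Irges and G.~Koutsoumbas, \emph{On the large $N$ limit of $SU(N)$ lattice gauge theories in five dimensions}, arXiv:1205.0379.
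\bibitem{RCV} P.~Rossi, M.~Campostrini and E.~Vicari, \emph{The large-$N$ expansion of unitary-matrix models}, hep-lat/9609003, sects.~3 and 4.
\bibitem{DG} R.~Dashen and D.~J.~Gross, Phys. Rev. D23 (1981) 2340; A.~Hasenfratz and P.~Hasenfratz, Nucl. Phys. B193 (1981) 210.
\bibitem{LWb} M.~L\"uscher and P.~Weisz, hep-lat/9504006.
\bibitem{VdF} M.~Vettorazzo and P.~de Forcrand, hep-lat/0311006; K.~Farakos and S.~Vrentzos, arXiv:0801.3722.
\bibitem{GW} D.~J.~Gross and E.~Witten, Phys. Rev. D21 (1980) 446; S.~R.~Wadia, arXiv:1212.2906; Y.~Y.~Goldschmidt, J. Math. Phys. 21 (1980) 1842.
\bibitem{NO} N.~K.~Nielsen and P.~Olesen, Nucl. Phys. B144 (1978) 376.
\bibitem{Parisi} G.~Parisi, in \emph{High Energy Physics 1980} (AIP, New York, 1981); G.~P.~Lepage and P.~B.~Mackenzie, Phys. Rev. D48 (1993) 2250.
\bibitem{Peierls} R.~Peierls, Z. Phys. 80 (1933) 763.
\bibitem{LW} M.~L\"uscher and P.~Weisz, hep-lat/9502001, Eqs.~(2.1) and (2.3); hep-lat/9505011.
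\bibitem{HS} T.~Hara and G.~Slade, Rev. Math. Phys. 4 (1992) 235; T.~Hara, G.~Slade and A.~D.~Sokal, J. Stat. Phys. 72 (1993) 479.
\end{thebibliography}

\end{document}
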